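\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Exact Genuine Multipartite Entanglement of Resonating Valence Bond Liquids\\ from Reflection Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized geometric measure (GGM) of genuine multipartite entanglement is a maximization over exponentially many bipartitions. We prove that for the resonating valence bond (RVB) liquid, and for the Heisenberg ground state, on any even $d$-dimensional torus, the maximum is attained on one of at most $3^d-1$ boxes. This gives the GGM of the periodic two-leg RVB ladder in closed form for every even length. The optimal region is one plaquette, and the GGM tends to $0.19346\ldots$ rather than to zero. We also prove that the largest Schmidt coefficient of the RVB liquid is exponentially small in the boundary of an arbitrary region. Consequently, the GGM of a large isotropic lattice is fixed by the state of one unit cube and is at least $1/4$.
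\end{abstract}

\maketitle

\section{Introduction}

Resonating valence bond (RVB) states go back to Pauling \cite{pauling}, and became central to many-body physics through Anderson's work on magnetic insulators and superconductors \cite{anderson}. They give a useful picture of Heisenberg ladders with an even number of legs \cite{white}. Their entanglement on isotropic lattices was studied in Ref.~\cite{chandran}.

Dhar and Sen(De) \cite{source} asked how this entanglement changes on a two-leg ladder. They quantified genuine multipartite entanglement by the generalized geometric measure (GGM) \cite{ggm}. From data for up to 12 spins they inferred that, on long ladders, the GGM and the entanglement on the rails disappear, while the steps become maximally or almost maximally entangled.

Later recursive computations indicated that the GGM saturates at nonzero values, both on ladders \cite{dmrm,roy} and on the square lattice \cite{prl}. They examine only regions inside two adjacent steps, a restriction that was checked numerically for up to 16 spins \cite{roy}. Without a proof of the restriction, such computations bound the GGM only from above. The analytical results of Refs.~\cite{chandran,prl,singh} show that the states are entangled across every bipartition, but give no bound that survives the thermodynamic limit.

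\subsection*{Main results}

We carry out the maximization over \emph{all} bipartitions.

(i) For any reflection positive state on an even torus, the GGM is attained on a box, each side of which is a point, a pair of neighbors, or a full circle (Theorem 1). This covers the RVB liquid and the Heisenberg ground state, at every size and in every dimension.

(ii) On the periodic two-leg RVB ladder of any even length $L\ge4$, the optimal region is a plaquette. We obtain the GGM in closed form. It always exceeds $0.19$ and tends to $0.19346\ldots$ (Theorem 2). The rails also stay entangled. The limiting picture proposed in Ref.~\cite{source} therefore does not hold.

(iii) On even tori with $d\ge2$, all R\'enyi entropies of the RVB liquid, including the min-entropy, are bounded above and below by multiples of the boundary size, for every region (Theorem 3).

(iv) The restriction used in Refs.~\cite{dmrm,roy} is exact for all sufficiently long ladders, whatever the number of legs. On large isotropic tori the GGM is determined by one unit cube and is at least $1/4$ (Theorem 4).

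The starting point is a reflection inequality, which Casini proved for R\'enyi entropies of integer index \cite{casini}. We combine it with an extremal argument of the kind used for chessboard estimates \cite{fils}.

\section{RVB liquid}

An \emph{even torus} is a lattice $V=\Z_{L_1}\times\dots\times\Z_{L_d}$ with all $L_k$ even. A side of length 2 carries a single bond. The \emph{$m$-leg ladder} is $\Z_L\times\{1,\dots,m\}$ with $L\geq4$ even. For $m=2$ it is the torus $\Z_L\times\Z_2$, which we call simply the ladder. Each of the $N$ sites carries a qubit.

We take $\ket0=\ket\uparrow$, $\ket1=\ket\downarrow$ on one sublattice and $\ket0=\ket\downarrow$, $\ket1=-\ket\uparrow$ on the other. A directed singlet is then $(\ket{00}+\ket{11})/\sqrt2$. For a nearest-neighbor dimer covering $M$, let $\ket M$ be the product of its singlets. The RVB liquid is
\begin{equation}
\ket\psi=\mathcal N^{-1/2}\sum_M\ket M,\qquad \mathcal N=\sum_{M,M'}\langle M'|M\rangle .
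\end{equation}
Its amplitude $\psi(\sigma)$ is proportional to the number of coverings \emph{compatible} with $\sigma\in\{0,1\}^V$, meaning that $\sigma$ is constant on each dimer.

Two coverings together form $\ell$ loops, where a shared (``doubled'') dimer counts as a loop. Their overlap is $\langle M'|M\rangle=2^{\ell-N/2}$ \cite{sutherland}. Rotating two parallel dimers of $M$ on a plaquette changes $\ell$ by at most one, and hence the overlap by at most a factor 2.

Let $P$ be the uniform distribution on triples $(\sigma,M,M')$ with $\sigma$ compatible with both coverings. Under $P$, the spins have the distribution $\psi(\sigma)^2$, and the pair $(M,M')$ has probability $\langle M'|M\rangle/\mathcal N$. Given the pair, the loops carry independent fair bits.

Cut a periodic direction, between layers, into two equal halves $V_\pm$, and let $\theta$ be the reflection that exchanges them. Identifying $V_-$ with $V_+$ through $\theta$ turns the amplitudes of a state into a square matrix $\Psi$. We call the state \emph{reflection positive} if $\Psi\geq0$ for every such cut.

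The RVB liquid has this property. Every edge between the halves has the form $(i,\theta i)$. Sorting the coverings by the set $S\subset V_+$ of sites matched across the cut gives
\begin{equation}\label{rp}
\Psi=\mathcal N^{-1/2}\sum_S2^{-|S|/2}\sum_{s\in\{0,1\}^S}\ket{\phi_{S,s}}\bra{\phi_{S,s}}\ \geq0 .
\end{equation}
Here $\ket{\phi_{S,s}}$ is $\ket s$ times the sum of all coverings of $V_+\setminus S$.

The ground state of the Heisenberg antiferromagnet is also reflection positive \cite{kls}. To recall why, write its Hamiltonian $H$, up to a constant, as minus the sum of the singlet projectors on the edges. In our basis each projector is $\frac12\sum_{s,t}\ket s\bra t\otimes\ket s\bra t$. By the Trotter formula, $e^{-\beta H}$ therefore preserves $\Psi\ge0$. The ground state is unique and has nonnegative amplitudes \cite{lm}, so it is the normalized limit of $e^{-\beta H}\ket\psi$ as $\beta\to\infty$.

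\section{Bipartite Entanglement of RVB liquid on the ladder}

Two neighboring sites are in a Werner state. Its parameter $p$ is the probability that they lie on the same loop \cite{sutherland}. The singlet fraction is $F=(1+3p)/4$, and the state is entangled exactly when $p>1/3$. We write $p_s$ and $p_r$ for steps and rails.

We compute the loop statistics of a whole plaquette $Q$, formed by two adjacent steps, since these are needed for the GGM as well. The generating-function method is that of Refs.~\cite{fanma,sierra}. We keep all the terms due to periodicity, and put $\ep=2^{-L}$.

\subsection{Loops through a plaquette}

The number of dimers crossing the gap between consecutive steps has the same parity for all gaps. If it is even, the covering is a \emph{tiling} by step dimers and by \emph{dominoes}, i.e., pairs of parallel rail dimers. If it is odd, the covering is one of two \emph{staggered} coverings.

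\emph{Two tilings.} Call a gap a \emph{break} if neither tiling crosses it. Between consecutive breaks lies one of three blocks:
\begin{itemize}
\item a doubled step, of weight 1;
\item a doubled domino, of weight 1;
\item one loop around $n\geq2$ steps, of weight $2\cdot2^{1-n}$.
\end{itemize}
The blocks have generating function $g(x)=x+x^2+x^2/(1-x/2)$. The squared norm $Z_n$ of the open ladder with $n$ steps thus satisfies
\begin{equation}
\sum_{n\ge0}Z_nx^n=\frac1{1-g(x)}=\frac{2-x}{2-3x-3x^2+x^3}.
\end{equation}
Let $y=y_1\approx2.100736$, $y_2\in(0,\frac12)$ and $y_3\in(-1,0)$ be the roots of $2y^3-3y^2-3y+1=0$. Then
\begin{equation}
Z_n=\sum_iC_iy_i^n,\qquad C_i=\frac{y_i(2y_i-1)}{6y_i^2-6y_i-3},\qquad\text{and we set}\quad Y_n=\sum_iy_i^n .
\end{equation}
The $C_i$ are positive and sum to 1, with $C=C_1\approx0.618481$. For even $n\ge0$ it follows that
\begin{equation}\label{est}
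0\le Z_n-Cy^n\le0.39,\qquad 0\le Y_n-y^n\le2 .
\end{equation}

On the periodic ladder, the pairs with at least one break have total weight $[x^L]\,xg'/(1-g)=Y_L-\ep$. The two ordered pairs without a break consist of interlaced dominoes. Their loops are the two rails, and their total weight is $8\ep$.

The pairs with a break in the middle of $Q$ have weight $Z_L$. The two sites of a step of $Q$ then lie on different loops exactly when that step belongs to a doubled domino. This has weight $Z_{L-2}$ for a given step, and $Z_{L-4}$ for both. The two steps lie in different blocks, unless a single loop has length $2L$, which has weight $4\ep$.

The remaining pairs with a break have weight $Y_L-\ep-Z_L$. A part $Z_{L-2}$ of this comes from a doubled domino on $Q$. In the rest, one loop contains all of $Q$.

\emph{Two staggered coverings.} Equal coverings have total weight 2 and double one rail edge of $Q$. Different ones have total weight $8\ep$, and their loops are the two rails.

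\emph{One of each.} Every domino shares one dimer with the staggered covering. The edges that are not doubled cross each gap once, so they form a single loop. Counting both staggered coverings and both orders, a tiling with $k$ dominoes has weight $8\ep\,2^k$. The sum of $2^k$ over the tilings of $n$ open steps is $J_n=(2^{n+1}+(-1)^n)/3$.

On $Q$ the tiling has two steps, one domino, a step and an outgoing domino, or two outgoing dominoes. The respective sums of $2^k$ are $J_{L-2}$, $2J_{L-2}$, $4J_{L-3}$ and $4J_{L-4}$. In the last case the two doubled dimers lie on the same rail.

The table collects these weights. The first column says which sites of $Q$ share a loop. The last column is used in Sec.~\ref{sec:ladder}.
\begin{center}
\begin{tabular}{l|c|c|c|c}
joined by loops & two tilings & two staggered & one of each & singlet block\\ \hline
each step separately & $Z_L-2Z_{L-2}+Z_{L-4}-4\ep$ & 0 & 0 & $\mathsf S$\\
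one step only & $2Z_{L-2}-2Z_{L-4}$ & 0 & 0 & $\mathsf S/4$\\
no two sites & $Z_{L-4}$ & 0 & 0 & $I/16$\\
each rail edge separately & $Z_{L-2}+8\ep$ & $8\ep$ & $16\ep J_{L-2}$ & $\mathsf R$\\
one rail edge only & 0 & 2 & $32\ep J_{L-4}$ & $\mathsf R/4$\\
three sites & 0 & 0 & $32\ep J_{L-3}$ & $\mathsf X/4$\\
all four sites & $Y_L-Z_L-Z_{L-2}+3\ep$ & 0 & $8\ep J_{L-2}$ & $\mathsf X$
\end{tabular}
\end{center}

\subsection{Steps versus rails}

Summing the entries, and using the symmetries of $Q$, we get
\begin{equation}\label{werner}
\mathcal N=Y_L+10+23\ep,\qquad
1-p_s=\frac{2Z_{L-2}+(22+80\ep)/3}{\mathcal N},\qquad
1-p_r=\frac{Z_L+3-4\ep}{\mathcal N}.
\end{equation}
As $L\to\infty$, $p_s\to1-2C/y^2\approx0.7197$ and $p_r\to1-C\approx0.3815$. These limits reproduce the known energy per site, $-\frac38(p_s+2p_r)\approx-0.556$ \cite{fanma,sierra}.

Since $3C<2$, Eq.~(\ref{est}) gives $3(Z_L+3)<2(Y_L+10)$. Hence $p_r>1/3$, and the rails are entangled for every even $L$.

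We will also need that the singlet fraction of a step obeys
\begin{equation}\label{fs}
F_s\ge3/4\qquad(L\geq6).
\end{equation}
This is equivalent to $Y_L-6Z_{L-2}\ge12+57\ep$. Equality holds at $L=6$, where $Y_6=5529/64$ and $Z_4=49/4$. For $L\ge8$, the left side is at least $0.159y^L-2.34>57$.

\section{Genuine Multipartite Entanglement}

For $X\subset V$, let $\lambda(X)$ be the largest eigenvalue of the reduced state $\rho_X$. Equivalently, it is the largest squared overlap of the state with a unit vector that is a product across $X:X^c$. The GGM is \cite{ggm}
\begin{equation}
\mathcal E=1-\max_{\emptyset\ne X\ne V}\lambda(X).
\end{equation}
We call a region that attains the maximum \emph{optimal}.

\subsection{The optimal bipartition}

For a cut into halves $V_\pm$, define the reflected regions $X^\pm=(X\cap V_\pm)\cup\theta(X\cap V_\pm)$. The next lemma is the infinite-index limit of Casini's inequality \cite{casini}. We give a direct proof.

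\medskip\noindent\textbf{Lemma 1.} \emph{In a reflection positive state, $\lambda(X)^2\le\lambda(X^+)\lambda(X^-)$.}

\smallskip\noindent\emph{Proof.} A unit product vector across $X:X^c$ has a matrix $W=\alpha\otimes\beta$. Here $\alpha$ maps the space of $\theta(X\cap V_-)$ to that of $X\cap V_+$, and $\beta$ does the same for $X^c$. Both have unit Hilbert--Schmidt norm. Let $W=\sum_kw_k\ket{u_k}\bra{v_k}$ be a singular value decomposition. Since $\Psi\ge0$, the Cauchy--Schwarz inequality gives
\[
|\tr(W^\dagger\Psi)|^2\le\sum_kw_k\bra{u_k}\Psi\ket{u_k}\ \sum_kw_k\bra{v_k}\Psi\ket{v_k}
=\tr\big(\sqrt{WW^\dagger}\,\Psi\big)\,\tr\big(\sqrt{W^\dagger W}\,\Psi\big).
\]
Now $\sqrt{WW^\dagger}=\sqrt{\alpha\alpha^\dagger}\otimes\sqrt{\beta\beta^\dagger}$ is the matrix of a unit product vector across $X^+$ and its complement. The first trace is thus at most $\sqrt{\lambda(X^+)}$. Likewise, the second is at most $\sqrt{\lambda(X^-)}$. \hfill$\blacksquare$

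\medskip\noindent\textbf{Theorem 1.} \emph{A reflection positive state on an even torus has an optimal region $I_1\times\dots\times I_d$, where each $I_k$ is a point, a pair of neighbors, or $\Z_{L_k}$. On an $m$-leg ladder it has an optimal region $I_1\times B$, with $I_1$ as before and $B\subset\{1,\dots,m\}$.}

\smallskip\noindent\emph{Proof.} Let $\mathcal O$ be the family of optimal regions of the smallest size. This size is at most $N/2$, because $\lambda(X)=\lambda(X^c)$. Say that a cut \emph{splits} $X$ if $X$ meets both halves.

Suppose that a cut splits $X\in\mathcal O$. Then $X$ contains neither half entirely, so both $X^\pm$ are nonempty proper subsets. By Lemma 1 both are optimal. Since $|X^+|+|X^-|=2|X|$, both belong to $\mathcal O$.

Fix a periodic direction, of length $L$, and regard each region as a cyclic sequence of $L$ layers. Choose $X\in\mathcal O$ with the longest run of consecutive nonempty layers, and let $r$ be the length of this run.

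If $r=L$, every cut splits $X$, and the reflected regions again have no empty layer. Reflecting at the end of a run of $s$ equal layers produces a run of at least $\min(2s,L)$ equal layers. Repeating this, we reach a member of $\mathcal O$ of the form $\Z_L\times B$.

If $r<L$, number the layers of the run $1,\dots,r$. The half that ends with layer $r$ must contain $X$. Otherwise this cut splits $X$, and reflection produces a run of length at least $\min(2r,L)>r$. For the same reason, the half that begins with layer 1 contains $X$. Hence $r\le L/2$, and $X$ occupies only the layers $1,\dots,r$.

If $r\ge3$, the cut after layer $r-1$ splits $X$ and produces a run of length $2r-2>r$, which is impossible. If $r=2$, reflecting between the two layers gives a region $\{1,2\}\times B$ in $\mathcal O$. If $r=1$, then $X=\{1\}\times B$ already.

This proves the statement for ladders. On a torus, treat the directions in turn, each time within the members of $\mathcal O$ that have the required form in the earlier directions. Reflections in a new direction preserve that form. \hfill$\blacksquare$

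\medskip
For a translation invariant state, at most $3^d-1$ regions remain. As an example, take the Heisenberg ring of even length $L\ge4$. Only a site and a bond compete, and $F\geq1/2$ by comparison with the energy of the N\'eel state. Hence
\begin{equation}
\mathcal E=1-F=\tfrac34+\langle\mathbf S_1\cdot\mathbf S_2\rangle\ \longrightarrow\ 1-\ln2\qquad(L\to\infty),
\end{equation}
where we used the Bethe ansatz energy per bond, $\frac14-\ln2$ \cite{yang}.

To compare the remaining regions we use an elementary form of monogamy. Let $\Pi_X$ project onto total spin zero of $X$.

\medskip\noindent\textbf{Lemma 2.} \emph{In a rotationally invariant state, $\lambda(X)\le\max\{\frac12,\langle\Pi_X\rangle\}$. If $|X\cap X'|=1$, then $\langle\Pi_X\rangle+\langle\Pi_{X'}\rangle\le\frac32$.}

\smallskip\noindent\emph{Proof.} Eigenvalues of $\rho_X$ outside the singlet sector are degenerate, and hence at most $1/2$. This gives the first claim.

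Let $i$ be the common site. The operator $\Pi_X$ vanishes unless $X\setminus\{i\}$ has total spin $\frac12$, and then it projects this spin and $i$ onto a singlet. The same holds for $X'$. The product of two singlet projectors that share one spin has norm $1/2$. Thus $\|\Pi_X+\Pi_{X'}\|\le1+\|\Pi_X\Pi_{X'}\|\le3/2$. \hfill$\blacksquare$

\subsection{Exact GGM of the ladder}\label{sec:ladder}

Define
\begin{equation}\label{abc}
\begin{aligned}
a&=Z_L-\tfrac32Z_{L-2}+\tfrac12Z_{L-4}-4\ep,&\qquad b&=Z_{L-2}+\tfrac72+24\ep,\\
c&=Y_L-Z_L-Z_{L-2}+2+3\ep,& h&=\tfrac1{16}Z_{L-4}.
\end{aligned}
\end{equation}

\noindent\textbf{Theorem 2.} \emph{For the RVB liquid on the ladder of any even length $L\ge4$, a plaquette is optimal, and}
\begin{equation}\label{exact}
\mathcal E=1-\frac{2h+a+b+c+\sqrt{(a+b+c)^2-3(ab-c^2)}}{2\,(Y_L+10+23\ep)}\ >\ 0.19 .
\end{equation}
\emph{As $L\to\infty$, $\mathcal E$ converges exponentially fast to the algebraic number $0.19346\ldots$}

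\smallskip\noindent\emph{Proof.} The singlet sector of $Q$ is spanned by the product $\ket s$ of its two step dimers and the product $\ket r$ of its two rail dimers, with $\langle s|r\rangle=1/2$. Put $\mathsf S=\ket s\bra s$, $\mathsf R=\ket r\bra r$ and $\mathsf X=\ket s\bra r+\ket r\bra s$.

The partial trace of $\ket M\bra{M'}$ over $Q^c$ equals $\langle M'|M\rangle$ times a tensor product of operators of unit trace, one for each loop that meets $Q$. Contracting the singlets along a loop gives:
\begin{itemize}
\item $I/2$ if the loop meets $Q$ in one site;
\item the singlet projector $\Pi_{ij}$ if it meets $Q$ in two neighbors $i,j$;
\item $2\Pi_{ij}\Pi_{jk}$, or its adjoint, for three consecutive sites $i,j,k$;
\item $2\ket s\bra r$, or its adjoint, for all four sites.
\end{itemize}
In the last case we used that the ladder is planar with $Q$ as a face, so that a loop visits the corners in cyclic order.

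Exchanging $M$ and $M'$ takes the adjoint. Averaging over this exchange and restricting to the singlet sector gives the last column of the table. The singlet block of $\mathcal N\rho_Q$ is therefore
\[
K=a\,\mathsf S+b\,\mathsf R+c\,\mathsf X+hI .
\]
The operator $K-hI$ has trace $a+b+c$ and determinant $\frac34(ab-c^2)$. So the fraction in Eq.~(\ref{exact}) is the largest eigenvalue of $K/\mathcal N$.

We first compare the plaquette with a step, for which $\lambda=F_s$. For the unit vector $\ket v=(2\ket s+\ket r)/\sqrt7$ we have $\bra vK\ket v=(25a+16b+40c)/28+h$. Equations (\ref{est}), (\ref{werner}) and (\ref{abc}) give
\[
28\big(\bra vK\ket v-\mathcal NF_s\big)=12Y_L-15Z_L-\tfrac{39}2Z_{L-2}+\tfrac{57}4Z_{L-4}+10+320\ep\ \ge\ 0.44y^L-3.5>0 .
\]
Thus the largest eigenvalue of $K/\mathcal N$ exceeds $F_s$. Now $F_s>1/2$, by Eq.~(\ref{fs}) for $L\geq6$ and because $F_s=9/14$ for $L=4$. This eigenvalue is therefore $\lambda(Q)$.

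By Theorem 1, the only other competitors are a site, a rail edge and a whole rail. Each of them meets some step in exactly one site. For $L\ge6$, Lemma 2 and Eq.~(\ref{fs}) bound their $\lambda$ by $\max\{\frac12,\frac32-F_s\}\le F_s$. For $L=4$ the ladder is a cube, so a rail edge is equivalent to a step and a whole rail to a plaquette, while a site has $\lambda=1/2$. Hence $Q$ is optimal.

For the lower bound,
\[
\mathcal N\mathcal E\ge\mathcal N-\tr K=\tfrac32Z_{L-2}-\tfrac58Z_{L-4}+\tfrac92\ge0.19y^L+4,
\]
whereas $\mathcal N\le y^L+14$. The limit follows from Eq.~(\ref{est}): after division by $y^L$, the numbers $a,b,c,h$ tend to approximately $0.424139$, $0.140147$, $0.241372$, $0.001985$. \hfill$\blacksquare$

\medskip
The closed forms (\ref{werner}) and (\ref{exact}) take the following values.
\begin{center}
\begin{tabular}{c|cccc}
$L$ & 4 & 6 & 8 & $\infty$\\ \hline
$p_s$ & $11/21$ & $2/3$ & $0.7073$ & $0.7197$\\
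$p_r$ & $11/21$ & $18/43$ & $0.3901$ & $0.3815$\\
$\mathcal E$ & $143/504$ & $0.2256$ & $0.2015$ & $0.1935$
\end{tabular}
\end{center}

\subsection{Area law for arbitrary regions}

On wider lattices, Theorem 1 leaves regions that wind around the system. We now show that regions with a large boundary cannot be optimal. Let $|\partial X|$ be the number of edges between $X$ and $X^c$. For $d\geq2$, set
\[
\kappa=\frac1{160d^2},\qquad\gamma=\frac{\kappa^2}{4^{2d+1}},\qquad\eta_d=\frac{\gamma^2}{1024d^2}.
\]

\noindent\textbf{Theorem 3.} \emph{For the RVB liquid on any even torus with $d\ge2$, and every region $X$,}
\begin{equation}
3^{-|\partial X|}\le\lambda(X)\le e^{-\eta_d|\partial X|}.
\end{equation}
\emph{Every R\'enyi entropy of $\rho_X$ lies between $\eta_d|\partial X|$ and $|\partial X|\ln3$.}

\medskip
The upper bound on the entropies is well known \cite{peps}, and area-law scaling has been observed numerically for simple shapes \cite{ju}. The new part is the lower bound, which needs two lemmas.

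On a torus, we divide the edges into at most $2d$ \emph{classes}. A class is a perfect matching that consists of all edges joining the layers $j$ and $j+1$ of one direction, for all $j$ of one parity. On an $m$-leg ladder we put $d=2$, and a class consists of the $L$ edges between two adjacent legs.

\medskip\noindent\textbf{Lemma 3.} \emph{If $T$ is a subset of a class $\Gamma$, then $P(M\cap T=\emptyset)\le e^{-\kappa|T|}$.}

\smallskip\noindent\emph{Proof.} We first take $T=\Gamma$. Call the direction of $\Gamma$ vertical. Deleting $\Gamma$ breaks the lattice into slabs of at most two layers, or into two narrower ladders. Each edge of $\Gamma$ joins different pieces, and each of its ends has at most one other vertical edge. Let $\mathcal N'$ and $P'$ refer to the lattice with $\Gamma$ deleted. The pieces are independent under $P'$.

Consider a layer that touches $\Gamma$. Let $q$ be the $P'$-probability that a given site in it is covered by a vertical dimer. Two neighbors in the layer are both so covered with probability at least $2q-1$. Rotating these two dimers shows that each edge of the layer is occupied with probability at least $q-\frac12$. Also, in some direction the edges of the layer are occupied with probability at least $(1-q)/(2d-2)$. The larger of these two bounds is at least $1/(4d)$. On a torus all layers are equivalent, and on a ladder there is only one horizontal direction, so the same direction works for all these layers.

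Pair the edges of $\Gamma$ along this direction to form $|\Gamma|/2$ disjoint plaquettes. For a covering $M$ that avoids $\Gamma$, let $k(M)$ count those plaquettes whose two horizontal edges are occupied. By independence, $\E'k\ge|\Gamma|/(32d^2)$. Rotating any subset of these $k(M)$ plaquettes gives a covering of the full lattice, from which $M$ and the subset can be recovered. Each rotation costs at most a factor 2 in any overlap. Hence
\[
\mathcal N/\mathcal N'\ge\E'(3/2)^k\ge(3/2)^{|\Gamma|/(32d^2)} .
\]
By the Cauchy--Schwarz inequality,
\[
P(M\cap\Gamma=\emptyset)=\mathcal N^{-1/2}\sum_{M\cap\Gamma=\emptyset}\langle M|\psi\rangle\le\sqrt{\mathcal N'/\mathcal N}\le e^{-\kappa|\Gamma|}.
\]

Next, the distribution of $M$ is reflection positive. Indeed, let $f$ be a real function of the dimers that touch $V_+$. Let $\ket{\phi^f_{S,s}}$ be the vector in Eq.~(\ref{rp}) with each covering weighted by $f$. Then
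\[
\E[f\cdot\theta f]=\mathcal N^{-1/2}\sum_{S,s}2^{-|S|/2}\bra{\phi^f_{S,s}}\Psi\ket{\phi^f_{S,s}}\ge0 .
\]
For such a distribution the chessboard estimate holds \cite{fils}: if the lattice is divided into $n$ blocks related by the reflections, the probability that reflected copies of an event occur on $j$ given blocks is at most the $(j/n)$th power of the probability that they occur on all blocks.

Take the sites as blocks on a torus, and the steps as blocks on a ladder. The class $\Gamma$ is invariant under the reflections. For the event that no dimer of $\Gamma$ touches the block, we obtain $P(M\cap T=\emptyset)\le P(M\cap\Gamma=\emptyset)^{|T|/|\Gamma|}$. \hfill$\blacksquare$

\medskip
The next lemma converts dimers on the boundary into entanglement. It uses the fact that no spin can differ from all its neighbors, which underlies Klein's Hamiltonians \cite{klein}. The use of a forbidden pattern and the chain rule is modeled on lower bounds for set disjointness \cite{disj}.

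\medskip\noindent\textbf{Lemma 4.} \emph{Let $e_t=(i_t,j_t)$, $t=1,\dots,n$, be edges of one class, with $i_t\in X$ and $j_t\notin X$. Suppose that no two of them are joined by a lattice edge. Then $\lambda(X)\le e^{-\gamma^2n/128}$.}

\smallskip\noindent\emph{Proof.} \emph{Step 1: two replicas.} Write $\sigma=(\xi,\zeta)$ for the spins in $X$ and $X^c$. Consider the probability distribution
\begin{equation}\label{replica}
\psi(\xi,\zeta)\,\psi(\xi',\zeta)\,\psi(\xi',\zeta')\,\psi(\xi,\zeta')\,/\,\tr\rho_X^2 .
\end{equation}
The four arguments of $\psi$ have the same marginal distribution $\nu$. Let $D$ be the relative entropy of $\nu$ with respect to $\psi^2$, and let $\mathcal I$ be the mutual information of $\xi$ and $\zeta$ under $\nu$.

The Shannon entropy of (\ref{replica}) equals $\ln\tr\rho_X^2-2\E_\nu\ln\psi^2$. It is at most $H(\xi,\zeta)+H(\xi'|\zeta)+H(\zeta'|\xi)=2H(\nu)-\mathcal I$. Since $\lambda(X)^2\le\tr\rho_X^2$, we get
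\begin{equation}\label{DI}
-\ln\lambda(X)\ge D+\mathcal I/2 .
\end{equation}
We are done if $D>\gamma n/4$, so assume $D\le\gamma n/4$.

Extend $\nu$ to triples $(\sigma,M,M')$ by choosing $M$ and $M'$ independently and uniformly among the coverings compatible with $\sigma$. The relative entropy of this extension with respect to $P$ is still $D$. Below, $\E$ refers to $\nu$.

\emph{Step 2: many edges are doubled.} Let $k$ be the number of the $e_t$ that belong to $M$. Write $e^{-k}=\prod_t[e^{-1}+(1-e^{-1})1_{e_t\notin M}]$ and expand. Lemma 3 gives
\[
\E_Pe^{-k}\le\big[1-(1-e^{-1})(1-e^{-\kappa})\big]^n\le e^{-\kappa n/2}.
\]
The Gibbs variational inequality $-\E k\le D+\ln\E_Pe^{-k}$ then yields $\sum_t\nu(e_t\in M)\ge\kappa n/4$.

Let $G_t$ be the event that all neighbors of $i_t$ other than $j_t$ have spin 0. Expand each factor of (\ref{replica}) as a sum over coverings. The first covering, together with $(\xi,\zeta)$, is distributed as $(M,\sigma)$. Given all four coverings, the spins are uniform subject to a set of equalities, so they form clusters that carry independent fair bits. Therefore
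\[
\nu(G_t,\ e_t\in M)\ge2^{1-2d}\,\nu(e_t\in M).
\]
Let $\Delta_t$ be the event $e_t\in M\cap M'$. The two coverings are independent given $\sigma$, so $\nu(G_t\cap\Delta_t)\ge\nu(G_t,\,e_t\in M)^2$. By convexity,
\begin{equation}\label{dbl}
\sum_t\nu(G_t\cap\Delta_t)\ge4^{1-2d}(\kappa/4)^2n=\gamma n .
\end{equation}

\emph{Step 3: their spins fluctuate.} Let $\omega_t=(\sigma_{i_t},\sigma_{j_t})$. Let $\mathcal F_t$ specify $M$, $M'$ and all spins, except the $\omega_u$ with $u\ge t$ for which $\Delta_u$ occurs. Put $\pi_t=\nu(\omega_t=11\,|\,\mathcal F_t)$. Under $P$, the doubled edges carry independent fair bits. The chain rule for relative entropy and Pinsker's inequality thus give
\[
D\ge2\sum_t\E\big[1_{\Delta_t}(\pi_t-\tfrac12)^2\big].
\]
Define $f_t=1_{\Delta_t}\pi_t(1-\pi_t)$. Since $\pi(1-\pi)=\frac14-(\pi-\frac12)^2$, Eq.~(\ref{dbl}) implies
\begin{equation}\label{fluct}
\sum_t\E[1_{G_t}f_t]\ge\frac{\gamma n}4-\frac D2\ge\frac{\gamma n}8 .
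\end{equation}

\emph{Step 4: the fluctuations are shared.} Let $\mathcal G_t$ specify all spins except the $\omega_u$ with $u\ge t$. It is contained in $\mathcal F_t$. It determines $G_t$, because the edges $e_u$ are not adjacent.

If $\xi_1$ and $\zeta_1$ are functions of $\xi$ and $\zeta$ respectively, the chain rule gives $I(\xi:\zeta)\ge I(\xi_1:\zeta_1)+I(\xi:\zeta\,|\,\xi_1,\zeta_1)$. Apply this first to the spins outside all the $e_t$, and then to $\omega_1,\omega_2,\dots$ in turn. We obtain
\[
\mathcal I\ge\sum_tI(\sigma_{i_t}:\sigma_{j_t}\,|\,\mathcal G_t).
\]
Given $\mathcal G_t$, each of the values $\omega_t=11$ and $\omega_t=00$ has probability at least $\bar f_t=\E[f_t|\mathcal G_t]$. The product of the two conditional marginals therefore gives $\omega_t=10$ a probability of at least $\bar f_t^{\,2}$. On $G_t$, however, this value is impossible, since $i_t$ would have no neighbor to pair with.

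So, on $G_t$, the relative entropy of the conditional distribution of $\omega_t$ with respect to this product is at least $-\ln(1-\bar f_t^{\,2})\ge\bar f_t^{\,2}$. By convexity and Eq.~(\ref{fluct}),
\[
\mathcal I\ge\sum_t\E\big[1_{G_t}\bar f_t^{\,2}\big]\ge\frac1n\Big(\sum_t\E[1_{G_t}f_t]\Big)^2\ge\frac{\gamma^2n}{64}.
\]
Equation (\ref{DI}) completes the proof. \hfill$\blacksquare$

\medskip\noindent\emph{Proof of Theorem 3.} Some class contains at least $|\partial X|/(2d)$ boundary edges. Each of them is joined to at most $4d-2$ other edges of the class. A greedy choice gives $n\ge|\partial X|/(8d^2)$ edges as in Lemma 4, so that $\lambda(X)\le e^{-\eta_d|\partial X|}$.

Conversely, each boundary edge is either empty or carries a dimer with one of two spin values. Fixing these choices leaves a product vector, so $\rho_X$ has rank at most $3^{|\partial X|}$. Every R\'enyi entropy lies between $-\ln\lambda(X)$ and the logarithm of the rank. \hfill$\blacksquare$

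\subsection{Wider ladders and isotropic lattices}

Let $Q_k=\{0,1\}^k\times\{0\}^{d-k}$. Thus $Q_0$ is a site, $Q_1$ a bond and $Q_2$ a plaquette.

\medskip\noindent\textbf{Theorem 4.} \emph{Let $d\ge2$, and let $L$ be even with $L>1/\eta_d$. The RVB liquid has the following properties.}

\emph{(a) On the $m$-leg ladder ($d=2$), for every $m\ge2$, some optimal region lies within two adjacent steps.}

\emph{(b) On the isotropic torus $\Z_L^d$,}
\begin{equation}
\mathcal E=1-\max_{0\le k\le d}\lambda(Q_k),\qquad\frac14\le\mathcal E\le\frac12 .
\end{equation}

\emph{(c) On the square lattice $\Z_L^2$, $\mathcal E=1-\max\{\frac12,F,\Phi\}$. Here $F$ is the singlet fraction of a bond, and $\Phi$ is the probability that a plaquette is in the state $(\ket s+\ket r)/\sqrt3$.}

\smallskip\noindent\emph{Proof.} A single site has $\lambda=1/2$, so regions with $\lambda<1/2$ are not optimal.

(a) The boundary of a nonempty proper region $\Z_L\times B$ contains a whole class. Lemma 4, applied to every second edge of this class, gives $\lambda\le e^{-\gamma^2L/256}<1/2$. The other regions in Theorem 1 lie within two adjacent steps.

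(b) A proper box with a circular side has $|\partial X|\ge L$, so Theorem 3 excludes it. The other boxes in Theorem 1 are equivalent by symmetry to the $Q_k$. For $k\ge1$, the cube $Q_k$ shares exactly one site with its translate along its own long diagonal. Lemma 2 then gives $\lambda(Q_k)\le3/4$.

(c) We have $\lambda(Q_1)=F$ and $\lambda(Q_2)\ge\Phi$. If $\lambda(Q_2)>1/2$, its eigenvector is unique and hence a singlet. It can be chosen nonnegative, since $\rho_{Q_2}$ has nonnegative entries. It is then invariant under the quarter turn that exchanges $\ket s$ and $\ket r$. Thus it equals $(\ket s+\ket r)/\sqrt3$, and $\lambda(Q_2)=\Phi$. \hfill$\blacksquare$

\section{Conclusion}

Reflection positivity reduces the GGM of RVB liquids and Heisenberg ground states on even tori to a list of regions whose number does not grow with the system. On the two-leg ladder this yields an exact solution, in which the steps, the rails and the state as a whole all remain entangled. Geometry does matter, as Ref.~\cite{source} proposed, but the difference is quantitative: the GGM tends to $0.19346\ldots$ on the ladder, and is at least $1/4$ on all large isotropic even tori with $d\ge2$.

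Theorems 1--3 hold at every size, whereas the threshold in Theorem 4 is very large, because we have not optimized $\eta_d$. We have not evaluated $F$ and $\Phi$ on the square lattice, nor decided which is larger. Both are local expectation values, so Theorem 4(c) allows the extrapolated value $0.358$ of Ref.~\cite{prl} to be tested without any search over bipartitions.

\end{document}
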